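\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of the Feedback Capacity Formula\\ for the Compound Finite-State Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Shrader and Permuter for the capacity of a compound finite-state channel with time-invariant deterministic feedback. The family of channels is arbitrary and the initial state is unknown. The proof rests on two observations. First, the error probability of a code is a polynomial with nonnegative coefficients in the transition probabilities, so polynomially many members of the family control all the others. Second, a decoder that sums likelihood ratios over those members, and over the states at the sub-block boundaries, can be analyzed with Markov's inequality. No universal decoding theorem, constant-composition ensemble or super-additivity argument is needed. The existence of the limit in the formula follows from the coding theorem itself.
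\end{abstract}

\section{Introduction}

A compound channel models communication when the channel law is known only to lie in a given family $\Theta$. One member of the family governs the whole transmission, and a single encoder and decoder must succeed whichever member it is.

For memoryless families without feedback, the capacity was determined by Blackwell, Breiman and Thomasian \cite{BBT} and by Wolfowitz \cite{Wolfowitz}. Lapidoth and Telatar \cite{LT} treated families of finite-state channels (FSCs) with an unknown initial state $s_0$, and obtained
\begin{equation}\label{eq:LT}
\lim_{n\to\infty}\max_{Q_{X^n}}\inf_{s_0,\theta}\frac1n I(X^n;Y^n|s_0,\theta).
\end{equation}
Shrader and Permuter \cite{SP} added feedback. They proved that (\ref{eq:LT}) remains the capacity once the input distribution is causally conditioned on the feedback and mutual information is replaced by Massey's directed information \cite{Massey}.

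The proof in \cite{SP} has several layers. The limit is shown to exist by super-additivity of directed information. Maximum-likelihood decoding for a known $\theta$ is analyzed with the feedback version \cite{PWG} of Gallager's bound for FSCs \cite{Gallager}, a second super-additivity lemma, and a uniform estimate from \cite{LT}. The random code is then converted to one of constant composition. Finally, the family is shown to be strongly separable, and the universal decoding theorem of Feder and Lapidoth \cite{FL} is carried over to code-trees.

We know of no other proof of this theorem in the literature. The general formulas of Loyka and Charalambous \cite{LC1,LC2} assume that the receiver knows $\theta$. Elkayam and Feder \cite{EF} recently gave a unified treatment of universal decoding that recovers finite-state universal decoders. That work concerns the last layer above: it compares one decoder with others, whose error probabilities must still be bounded.

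In this paper we bound the error probability of one explicit decoder directly. The decoder uses the score (\ref{eq:G}) below, a sum over all guesses of the channel and of the state at the start of each sub-block. For a wrong message, every term of the sum has mean at most one. For the transmitted message, it suffices to keep the single term in which every guess is right. Apart from elementary calculus, the only facts used without proof are basic properties of entropy and the inequalities of Fano and Markov.

The ingredients have a long history, and our contribution is to combine them so that the layers above can be dropped. The representation of feedback inputs by code-trees is standard \cite{Kramer,TM,PWG}. The converse and the ensemble of concatenated code-trees are those of \cite{SP}. Coding for a finite subfamily goes back to \cite{BBT}. Our choice of that subfamily is the counting argument of the method of types \cite{CK}, in the form used to bound maximized likelihoods in universal source coding \cite{Shtarkov}. Decoding by likelihood ratios is due to Shannon \cite{Shannon}, and the parameter $\rho$ and the penalty $\ln|\mathcal S|$ for an unknown state come from \cite{Gallager}. Markov's inequality is applied to a pool of normalized scores in \cite{EF}, where types are also used to reduce families of metrics to polynomial size. Lemma \ref{lem:ratio} is a cruder relative of \cite[Lemma 2]{LT}. Conditioning on the past to handle memory under i.i.d.\ inputs appears in the work of Lomnitz and Feder \cite{LF1,LF2}.

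Section \ref{sec:problem} states the theorem. Section \ref{sec:converse} proves the converse and reduces the theorem, including the existence of the limit, to an achievability bound. That bound is proved in Section \ref{sec:ach}. Two short computations are placed in the appendices.

As for notation, upper case is used for random variables and lower case for their values, and $x^n$ stands for $(x_1,\dots,x_n)$. Logarithms are natural. We write $\mathcal I(q;V)$ for the mutual information between the input and output of a channel $V$ with input distribution $q$.

\section{Problem statement and main result}\label{sec:problem}

Let $\mathcal X$, $\mathcal Y$ and $\mathcal S$ be finite input, output and state alphabets, and let $\Theta$ be any nonempty set. Each $\theta\in\Theta$ specifies transition probabilities $P(y,s'|x,s,\theta)$. Given the current input and the entire past, including the message, the pair $(Y_i,S_i)$ has distribution $P(\cdot,\cdot|X_i,S_{i-1},\theta)$. The causal conditioning distribution of the channel is therefore
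\begin{equation}\label{eq:channel}
P(y^n\|x^n,s_0,\theta)=\sum_{s_1,\dots,s_n}\ \prod_{i=1}^n P(y_i,s_i|x_i,s_{i-1},\theta).
\end{equation}
After time $i$ the encoder learns $z_i=f(y_i)$, where $f:\mathcal Y\to\mathcal Z$ is a fixed map onto a finite set. Whenever $y^n$ and $z^{n-1}$ appear in the same formula, they are related in this way.

An $(n,M)$ code consists of encoding maps $x_i(w,z^{i-1})$, for $w\in\{1,\dots,M\}$ and $i\le n$, and a decoder $\hat w(y^n)$. These may depend on the family but not on $s_0$ or $\theta$. With a uniformly distributed message $W$, the error probability is
\begin{equation}\label{eq:Pe}
P_e(s_0,\theta)=\frac1M\sum_{w=1}^M\ \sum_{y^n:\,\hat w(y^n)\ne w}P(y^n\|x^n(w,z^{n-1}),s_0,\theta),
\end{equation}
and we put $P_e^*=\sup_{s_0,\theta}P_e(s_0,\theta)$. A rate $R\ge0$ is achievable if, along some sequence of blocklengths $n\to\infty$, there are $(n,M)$ codes with $M\ge e^{nR}$ and $P_e^*\to0$. The capacity $C$ is the supremum of the achievable rates.\footnote{The usual variants of this definition give the same capacity. The codes constructed below have $M=\lceil e^{nR}\rceil$ and exist for all large $n$. One may also drop the requirement $n\to\infty$, as in the first formulation in \cite{SP}. There are only finitely many $(n,\lceil e^{nR}\rceil)$ codes of bounded length, so if $P_e^*$ can be made arbitrarily small among them, one of them has $P_e^*=0$. That code can be used repeatedly.}

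A causally conditioned input distribution is a product $Q(x^n\|z^{n-1})=\prod_{i=1}^nQ(x_i|x^{i-1},z^{i-1})$. It gives $(X^n,Y^n)$ the joint distribution $Q(x^n\|z^{n-1})P(y^n\|x^n,s_0,\theta)$, under which the directed information is
\begin{equation}
I(X^n\to Y^n|s_0,\theta)=\sum_{i=1}^nI(X^i;Y_i|Y^{i-1},s_0,\theta).
\end{equation}
Define
\begin{equation}\label{eq:Cn}
C_n=\max_{Q_{X^n\|Z^{n-1}}}\ \inf_{s_0,\theta}\ \frac1nI(X^n\to Y^n|s_0,\theta),
\qquad
\hat C_n=C_n-\frac{\ln|\mathcal S|}{n}.
\end{equation}

\begin{theorem}[Shrader and Permuter \cite{SP}]\label{thm:main}
The maximum in (\ref{eq:Cn}) is attained, the sequence $C_n$ converges, and
\begin{equation}
C=\lim_{n\to\infty}C_n=\sup_{n}\hat C_n .
\end{equation}
\end{theorem}

A constant $f$ is allowed, and in that case the theorem is the formula (\ref{eq:LT}) of Lapidoth and Telatar.

\section{The converse and the existence of the limit}\label{sec:converse}

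A \emph{code-tree} of depth $n$ is a list $a=(a_1,\dots,a_n)$ of maps $a_i:\mathcal Z^{i-1}\to\mathcal X$. An encoder that follows $a$ sends $a_i(z^{i-1})$ at time $i$, so its first $i$ inputs form the path
\[
a(z^{i-1})=\bigl(a_1,a_2(z_1),\dots,a_i(z^{i-1})\bigr).
\]
The code-trees of depth $n$ form a finite set $\mathcal A_n$. Each pair $(s,\theta)$ defines an ordinary channel from $\mathcal A_n$ to $\mathcal Y^n$,
\begin{equation}
V_{s,\theta}(y^n|a)=P(y^n\|a(z^{n-1}),s,\theta).
\end{equation}
The following known fact is proved in Appendix \ref{app:trees}.

\begin{lemma}\label{lem:trees}
For every $n$,
\begin{equation}\label{eq:trees}
nC_n=\max_q\ \inf_{s,\theta}\ \mathcal I(q;V_{s,\theta}),
\end{equation}
where $q$ ranges over the distributions on $\mathcal A_n$. The maxima in (\ref{eq:Cn}) and (\ref{eq:trees}) are attained.
\end{lemma}

Consider an $(n,M)$ code with $M\ge e^{nR}$. It assigns a code-tree to each message. Let $q$ be the distribution of the tree assigned to $W$; it does not depend on $(s_0,\theta)$. The output depends on $W$ only through this tree, so Fano's inequality gives
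\[
(1-P_e^*)\ln M-\ln2\le I(W;Y^n|s_0,\theta)=\mathcal I(q;V_{s_0,\theta})
\]
for every $(s_0,\theta)$. By Lemma \ref{lem:trees},
\begin{equation}\label{eq:fano}
C_n\ge(1-P_e^*)R-\frac{\ln2}{n}.
\end{equation}

The other half of the argument is the next theorem, which is proved in Section \ref{sec:ach}. Put $d=|\mathcal X||\mathcal Y||\mathcal S|^2$.

\begin{theorem}\label{thm:ach}
Let $m\ge1$ and $0<R<\hat C_m$, and put $\delta=m(\hat C_m-R)$. For every $n\ge m$ there is an $(n,\lceil e^{nR}\rceil)$ code with
\begin{equation}\label{eq:ach}
P_e^*\le2|\mathcal S|e^{mR}(n+1)^{2d}\exp\left(-\Bigl\lfloor\frac nm\Bigr\rfloor\frac{\delta^2}{4|\mathcal Y|^m}\right).
\end{equation}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Let $0<R<\hat C_m$. The bound (\ref{eq:ach}) tends to zero as $n\to\infty$, so $R\le C$. Applying (\ref{eq:fano}) to the same codes gives $R\le\liminf_nC_n$. Since $C$ and $C_n$ are nonnegative, it follows that
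\[
\sup_m\hat C_m\le C\qquad\text{and}\qquad\sup_m\hat C_m\le\liminf_nC_n .
\]
On the other hand, (\ref{eq:fano}) applied to any achievable rate gives
\[
C\le\limsup_nC_n=\limsup_n\hat C_n\le\sup_m\hat C_m .
\]
Hence all of these quantities are equal.
\end{IEEEproof}

\section{Achievability}\label{sec:ach}

We prove Theorem \ref{thm:ach} in three steps. We first replace $\Theta$ by a subfamily of polynomial size. We then describe a random code and a decoder for that subfamily. Last, we bound the error probability.

\subsection{Reduction to a finite subfamily}

\begin{lemma}\label{lem:finite}
For every $n$ there is a set $\Theta_n\subseteq\Theta$ with $|\Theta_n|\le(n+1)^d$ such that every code of blocklength $n$ satisfies
\begin{equation}\label{eq:finite}
P_e(s_0,\theta)\le2\sum_{\theta'\in\Theta_n}P_e(s_0,\theta')\qquad\text{for all }s_0\in\mathcal S,\ \theta\in\Theta .
\end{equation}
\end{lemma}

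\begin{IEEEproof}
For each array $k\in\{0,\dots,n\}^d$, indexed by the quadruples $(y,s',x,s)$, consider the monomial
\[
\mu_k(\theta)=\prod_{y,s',x,s}P(y,s'|x,s,\theta)^{k(y,s',x,s)},
\]
with $0^0=1$. Choose $\theta_k\in\Theta$ with $\mu_k(\theta_k)\ge\frac12\sup_{\theta}\mu_k(\theta)$, and let $\Theta_n$ be the set of chosen channels. Then $\mu_k(\theta)\le2\sum_{\theta'\in\Theta_n}\mu_k(\theta')$ for all $k$ and $\theta$.

Each product in (\ref{eq:channel}) is one of these monomials. So (\ref{eq:Pe}) has the form $P_e(s_0,\theta)=\sum_kc_k\,\mu_k(\theta)$, where the coefficients $c_k\ge0$ depend only on the code and on $s_0$. Multiplying the preceding inequality by $c_k$ and summing over $k$ gives (\ref{eq:finite}).
\end{IEEEproof}

\subsection{The code and the decoder}

Fix $m$, $R$ and $n$ as in Theorem \ref{thm:ach}, and put
\[
N=\lfloor n/m\rfloor,\qquad M=\lceil e^{nR}\rceil,\qquad K=|\Theta_n| .
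\]
From now on all code-trees have depth $m$, and $q$ attains the maximum in (\ref{eq:trees}) for that depth. Thus $\mathcal I(q;V_{s,\theta})\ge mC_m$ for every $(s,\theta)$. For $a\in\mathcal A_m$ and $b\in\mathcal Y^m$, define the likelihood ratio
\begin{equation}
\ell_{s,\theta}(a,b)=\frac{V_{s,\theta}(b|a)}{\sum_{a'}q(a')V_{s,\theta}(b|a')},
\end{equation}
taken to be zero when the denominator vanishes. By definition,
\begin{equation}\label{eq:mean}
\sum_aq(a)\,\ell_{s,\theta}(a,b)\le1\qquad\text{for every }b .
\end{equation}
When $b$ is the output produced by $a$, the ratio tends to be large. Appendix \ref{app:ratio} proves this in the following form.

\begin{lemma}\label{lem:ratio}
Let $(A,B)$ have distribution $q(a)V_{s,\theta}(b|a)$, and put $L=\ell_{s,\theta}(A,B)$. Then $L>0$ with probability one, and for $0<\rho\le1$,
\begin{equation}\label{eq:ratio}
E[L^{-\rho}]\le\exp\bigl(-\rho\,mC_m+\rho^2|\mathcal Y|^m\bigr).
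\end{equation}
\end{lemma}

Draw the trees $A_j(w)$, for $1\le j\le N$ and $1\le w\le M$, independently from $q$. Divide the first $Nm$ channel uses into $N$ sub-blocks of length $m$. To send $w$, the encoder follows $A_j(w)$ during sub-block $j$, using only the feedback generated within that sub-block. In the remaining $n-Nm$ uses it sends a fixed letter, and the corresponding outputs are ignored.

Let $B_j\in\mathcal Y^m$ be the output in sub-block $j$. The decoder selects the message $w$ that maximizes $G(A^N(w),B^N)$, taking the smallest such $w$ in a tie, where
\begin{equation}\label{eq:G}
G(a^N,b^N)=\sum_{\theta'\in\Theta_n}\ \prod_{j=1}^N\ \sum_{s\in\mathcal S}\ell_{s,\theta'}(a_j,b_j).
\end{equation}
This rule involves neither the actual channel nor its initial state.

\subsection{The probability of error}

Fix $s_0\in\mathcal S$, $\theta\in\Theta_n$ and $0<\rho\le1$, and suppose that message $w$ is sent. Probabilities and expectations are over both the codebook and the channel. Write $A_j=A_j(w)$ and $G_w=G(A^N,B^N)$.

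\emph{The transmitted message.} Let $T_j=S_{(j-1)m}$ be the state at the start of sub-block $j$, and put $L_j=\ell_{T_j,\theta}(A_j,B_j)$. Keeping one term from each sum in (\ref{eq:G}) gives
\[
G_w\ge L_1L_2\cdots L_N .
\]
The history $(A^{j-1},B^{j-1},T^j)$ determines $L_1,\dots,L_{j-1}$. The tree $A_j$ is independent of this history, because the encoder does not use it before sub-block $j$. Given the history, $(A_j,B_j)$ therefore has distribution $q(a)V_{T_j,\theta}(b|a)$. By Lemma \ref{lem:ratio}, $L_j>0$ with probability one, and the conditional mean of $L_j^{-\rho}$ obeys (\ref{eq:ratio}) whatever the value of $T_j$. Applying this for $j=N,N-1,\dots,1$ yields
\begin{equation}\label{eq:true}
E[G_w^{-\rho}]\le\exp\bigl(-N\rho\,mC_m+N\rho^2|\mathcal Y|^m\bigr).
\end{equation}

\emph{The other messages.} For $w'\ne w$, the trees $A_1(w'),\dots,A_N(w')$ are independent of each other and of $(A^N,B^N)$. Hence (\ref{eq:mean}) gives
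\[
E\bigl[G(A^N(w'),B^N)\bigm|A^N,B^N\bigr]\le K|\mathcal S|^N .
\]
An error requires $G(A^N(w'),B^N)\ge G_w$ for some $w'\ne w$. By Markov's inequality, the union bound, and the inequality $\min\{1,u\}\le u^\rho$,
\begin{equation}\label{eq:wrong}
\Pr\{\text{error}\mid A^N,B^N\}
\le\min\left\{1,\frac{(M-1)K|\mathcal S|^N}{G_w}\right\}
\le\bigl((M-1)K|\mathcal S|^N\bigr)^\rho\,G_w^{-\rho}.
\end{equation}

\emph{Choice of a code.} We have $M-1\le e^{(N+1)mR}$ and $\delta=mC_m-\ln|\mathcal S|-mR$. Combining (\ref{eq:true}) with (\ref{eq:wrong}) and averaging over $w$ gives
\[
E[P_e(s_0,\theta)]\le Ke^{mR}\exp\bigl(-N(\rho\delta-\rho^2|\mathcal Y|^m)\bigr).
\]
Take $\rho=\delta/(2|\mathcal Y|^m)$, which lies in $(0,1]$ because $0<\delta\le mC_m\le\ln|\mathcal Y|^m$. Summing over the $|\mathcal S|K$ pairs $(s_0,\theta)$, we find that some realization of the codebook satisfies
\[
\sum_{s_0\in\mathcal S}\ \sum_{\theta\in\Theta_n}P_e(s_0,\theta)\le|\mathcal S|K^2e^{mR}\exp\left(-\frac{N\delta^2}{4|\mathcal Y|^m}\right).
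\]
By Lemma \ref{lem:finite}, the worst-case error probability of this code over the whole family $\Theta$ is at most twice the left side. Since $K\le(n+1)^d$, this is (\ref{eq:ach}), and Theorem \ref{thm:ach} is proved. \hfill\IEEEQED

\section{Conclusion}

The finite state space enters the proof in two places. It makes the error probability a polynomial in finitely many variables, and it lets the decoder guess the state at a cost of $\ln|\mathcal S|$ per sub-block. The dependence between sub-blocks never has to be estimated, because each tree is independent of the state in which it starts.

The argument gives the capacity theorem of \cite{SP} in full, with an error probability that decays exponentially and uniformly over the family. It does not reproduce two by-products of the original proof. The decoder (\ref{eq:G}) is not claimed to attain the maximum-likelihood exponent of each channel. Also, the exponent in (\ref{eq:ach}) has $|\mathcal Y|^m$ in the denominator where that of \cite{SP} has $(\ln(e|\mathcal Y|^m))^2$, so it is smaller for large $m$.

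\appendices

\section{Proof of Lemma \ref{lem:trees}}\label{app:trees}

Say that $q$ and $Q$ \emph{correspond} if
\begin{equation}\label{eq:corr}
Q(x^n\|z^{n-1})=q\{a:a(z^{n-1})=x^n\}\qquad\text{for all }x^n,\ z^{n-1}.
\end{equation}
Given $q$, draw $A$ from $q$ and set
\[
Q(x_i|x^{i-1},z^{i-1})=\Pr\{A_i(z^{i-1})=x_i\mid A(z^{i-2})=x^{i-1}\}.
\]
Here the condition is empty for $i=1$, and any distribution may be used when the condition has probability zero. The chain rule gives (\ref{eq:corr}). Conversely, given $Q$, build a random tree level by level. Independently for each $z^{i-1}$, draw $A_i(z^{i-1})$ from $Q(\cdot|x^{i-1},z^{i-1})$, where $x^{i-1}=A(z^{i-2})$ is the path leading to that node. The distribution of this tree satisfies (\ref{eq:corr}). So every $q$ corresponds to some $Q$, and every $Q$ to some $q$.

Now fix a corresponding pair and $(s,\theta)$, and let the encoder follow a tree $A$ drawn from $q$. By (\ref{eq:corr}), the inputs and outputs have distribution $Q(x^n\|z^{n-1})P(y^n\|x^n,s,\theta)$. The inputs $X^i$ are a function of $(A,Y^{i-1})$. Moreover, the conditional distribution of $Y_i$ given $(A,Y^{i-1})$ is
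\[
\frac{P(y^i\|x^i,s,\theta)}{P(y^{i-1}\|x^{i-1},s,\theta)},
\]
which depends on $A$ only through $X^i$. Thus $H(Y_i|Y^{i-1},A)=H(Y_i|Y^{i-1},X^i)$, and
\[
\mathcal I(q;V_{s,\theta})=\sum_{i=1}^n\bigl[H(Y_i|Y^{i-1})-H(Y_i|Y^{i-1},A)\bigr]=I(X^n\to Y^n|s,\theta).
\]
The correspondence does not involve $(s,\theta)$, so the objectives in (\ref{eq:Cn}) and (\ref{eq:trees}) take the same set of values, up to the factor $n$. Finally, $\inf_{s,\theta}\mathcal I(q;V_{s,\theta})$ is an infimum of continuous functions of $q$. It is therefore upper semicontinuous and attains its maximum on the simplex. \hfill\IEEEQED

\section{Proof of Lemma \ref{lem:ratio}}\label{app:ratio}

Drop the subscripts $s,\theta$, and put $V(b)=\sum_aq(a)V(b|a)$. If $q(a)V(b|a)>0$ then $\ell(a,b)>0$, so $L>0$ with probability one. We have $E[\ln L]=\mathcal I(q;V)\ge mC_m$. Using $V(b|a)\le1$ and (\ref{eq:mean}) for the first bound,
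\[
E[L]\le\sum_b\sum_aq(a)\ell(a,b)\le|\mathcal Y|^m,
\qquad
E[L^{-1}]\le\sum_{a,b}q(a)V(b)=1 .
\]
For real $t$ and $0<\rho\le1$, the exponential series gives
\[
e^{-\rho t}\le1-\rho t+\rho^2\sum_{r\ge2}\frac{|t|^r}{r!}\le1-\rho t+\rho^2\bigl(e^t+e^{-t}-1\bigr).
\]
Setting $t=\ln L$ and taking expectations,
\[
E[L^{-\rho}]\le1-\rho\,mC_m+\rho^2|\mathcal Y|^m .
\]
The inequality $1+u\le e^u$ now gives (\ref{eq:ratio}). \hfill\IEEEQED

\end{document}
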